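\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}
\usepackage{cleveref}

\title{\boldmath The heaviest neutron stars can probe all three flavor pairs of lepton-flavor-violating dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Neutron star (NS) heating has been proposed as a probe of thermal dark matter (DM) coupled to electrons and muons by a lepton-flavor-violating axion-like particle (ALP). Couplings to the $\tau$ were considered out of reach. We derive the exact tree-level condition for ``flavor blocking'' for each lepton pair and show that the probe extends to the $e$-$\tau$ and $\mu$-$\tau$ couplings. With the equation of state of the original proposal, both channels open in the inner core of a star close to the maximum mass. For DM masses of $8$--$20$~GeV and couplings above $(1$--$7)\times10^{-4}$, up to an order of magnitude below the limits from magnetic moments, the first collision alone sustains a redshifted temperature of at least $(0.9$--$1.2)\times10^3$~K. This rises to $(1.5$--$2.1)\times10^3$~K if the captured DM annihilates in the star. For the $e$-$\mu$ coupling, we show that the reported minimum DM temperature is in fact a maximum. We also show that, in the original benchmark, $s$-wave annihilation into three ALPs exceeds the $p$-wave mode for ALP masses above $0.53$~GeV. It makes annihilation heating efficient for any non-relativistic DM distribution inside the star.}

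\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Thermal freeze-out ties the abundance of dark matter (DM) to its interactions, but it does not ensure that these interactions can be seen today. Halo DM is slow, and terrestrial targets contain only electrons and nuclei. A thermal relic whose scattering requires a large energy transfer can therefore escape direct searches altogether.

Neutron stars (NSs) supply the missing energy. They accelerate DM to relativistic speeds, and the heat left by captured particles can keep an old star warm~\cite{Kouvaris,Baryakhtar}. Their degenerate electrons and muons are efficient targets~\cite{Garani,Joglekar,BellI,BellII}. They can also excite inelastic DM~\cite{BellInel,Acevedo}, and relativistic leptons have been shown to enlarge the accessible mass splitting~\cite{Alvarez}.

Davoudiasl, Hoefken Zink and Trojanowski~\cite{DHT} applied these ideas to lepton-flavor-violating (LFV) DM with an axion-like particle (ALP) mediator. They showed that NS heating can test an $e$-$\mu$ coupling well beyond the reach of laboratories. Later work on LFV DM has addressed indirect detection~\cite{Jahedi} and muon decays~\cite{Barducci}. To our knowledge, Ref.~\cite{DHT} remains the only study of its capture in NSs. It reached three conclusions:
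\begin{enumerate}
\item Only the $e$-$\mu$ coupling can be probed, since infalling DM is too slow to produce a $\tau$.
\item Scattering stops at low DM energy. This \textsl{flavor blocking} sets a lower limit on the DM temperature.
\item As a result, the $p$-wave process $\chi\bar\chi\to aa$ drives annihilation heating.
\end{enumerate}

In this study we remove the first restriction and revise the other two statements. The quantity that controls $\tau$ production is the largest lepton energy in the DM rest frame. It is roughly $2\gamma\mu_l$, where $\gamma$ is the local DM boost and $\mu_l$ is the lepton chemical potential. Both factors grow quickly with the central density. For the equation of state (EoS) used in Ref.~\cite{DHT}, this energy reaches $2.18$~GeV in the heaviest stable star, well above $m_\tau=1.777$~GeV. The region where scattering is allowed has a radius of only about $3$~km, but gravitational focusing sends a sizable part of the DM flux through it.

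We obtain the scattering rate as an explicit integral and derive closed-form lower bounds on the capture rate and the stellar temperature. These need only the mass and radius of the star and the EoS near its center. We then treat the $e$-$\mu$ case, where we give the exact blocking threshold and identify the dominant annihilation channel. All numbers follow by direct substitution in the formulas shown.

\section{The LFV model}

We use the model of Ref.~\cite{DHT} with an arbitrary pair of lepton flavors. A Dirac fermion $\chi$ and an ALP $a$ interact through
\begin{equation}
\mathcal L\supset-ig_\chi\,a\,\bar\chi\gamma^5\chi-\left(i g\,a\,\bar\ell\gamma^5\ell'+{\rm h.c.}\right),
\label{eq:L}
\end{equation}
where $(\ell,\ell')$ is one of $(e,\mu)$, $(e,\tau)$ or $(\mu,\tau)$. We neglect $m_e$ in the kinematics. For the $\tau$ couplings we take $m_a>m_\tau+m_\ell$, so that the decay $\tau\to\ell a$ is closed. The spin-averaged squared amplitude for $\chi\ell\to\chi\ell'$ is
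\begin{equation}
|\mathcal M|^2=g_\chi^2g^2H(Q^2),\qquad H(Q^2)=\frac{Q^2(Q^2+\delta^2)}{(Q^2+m_a^2)^2},
\label{eq:H}
\end{equation}
with $Q^2=-t$ and $\delta=m_{\ell'}-m_\ell$.

The relic density is set by $\chi\bar\chi\to aa$, with~\cite{Armando,DHT}
\begin{equation}
(\sigma v)_{2a}=c_2\,\frac{g_\chi^4v_{\rm rel}^2}{m_\chi^2},\qquad
c_2=\frac{(1-m_a^2/m_\chi^2)^{5/2}}{24\pi\,(2-m_a^2/m_\chi^2)^4}.
\label{eq:2a}
\end{equation}
For the benchmark $m_\chi=2m_a$ one has $c_2=6.89\times10^{-4}$, and we adopt the thermal coupling of Ref.~\cite{DHT}, $g_\chi^2\simeq0.005\,m_\chi/{\rm GeV}$. For other mass ratios we hold $c_2g_\chi^4/m_\chi^2$ fixed. A larger $g_\chi$ would strengthen our lower bounds.

For $3m_a<2m_\chi$, \cref{eq:L} also gives the $s$-wave process $\chi\bar\chi\to aaa$. This channel is known from other work on pseudoscalar mediators~\cite{Abdullah,Kahlhoefer,BellBrem}, but it was not included in Ref.~\cite{DHT}. In \Cref{app:3a} we show that, for any mass ratio, its cross section at threshold obeys
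\begin{equation}
\frac{16}{3}\;\le\;\frac{(4m_\chi^2-3m_a^2)^2}{g_\chi^6\,\Pi_3}\,(\sigma v)_{3a}\;\le\;\frac{27}{4},
\label{eq:3a}
\end{equation}
where $\Pi_3$ is the three-body phase-space volume. For the benchmark, this gives $(\sigma v)_{3a}=c_3g_\chi^6/m_\chi^2$ with $3.29\times10^{-5}\le c_3\le4.48\times10^{-5}$, or
\begin{equation}
(\sigma v)_{3a}=(4.8\text{--}6.5)\times10^{-29}\,\frac{m_\chi}{\rm GeV}\ {\rm cm^3/s}.
\label{eq:3anum}
\end{equation}
\Cref{eq:2a,eq:3a} refer to the Yukawa coupling in \cref{eq:L}. An ALP with purely derivative couplings has additional contact terms, which change both cross sections. Such terms do not affect \cref{eq:H}.

\section{LFV dark matter capture}

A DM particle falling from rest at infinity has the local boost $\gamma(r)=g_{tt}^{-1/2}\equiv\cosh y$. In its rest frame, the most energetic lepton is one that meets it head-on from the Fermi surface. That lepton has energy
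\begin{equation}
W_\ell=\mu_l\cosh y+\sqrt{\mu_l^2-m_\ell^2}\,\sinh y .
\label{eq:W}
\end{equation}
The star contains no $\tau$ leptons, so the final state is not Pauli blocked and the only requirement is $s>(m_\chi+m_\tau)^2$. Hence $\chi\ell\to\chi\tau$ is allowed if and only if
\begin{equation}
W_\ell>\epsilon_{\rm th}\equiv m_\tau+\frac{m_\tau^2-m_\ell^2}{2m_\chi}.
\label{eq:threshold}
\end{equation}

The central boost can be found without integrating the stellar structure. In cold matter in hydrostatic equilibrium, the baryon chemical potential $\mu_B$ satisfies $\mu_B\sqrt{g_{tt}}={\rm const}$. Therefore
\begin{equation}
\gamma(r)=\gamma_s\,\frac{\mu_B(r)}{930.4~{\rm MeV}},\qquad \gamma_s=\left(1-\frac{2GM}{R}\right)^{-1/2},
\label{eq:gamma}
\end{equation}
where $930.4$~MeV is the mass per nucleon of $^{56}$Fe at the surface.

We use the BSk25 EoS~\cite{Goriely,Pearson}, as in Ref.~\cite{DHT}. Its heaviest static star has $M=2.224\,M_\odot$, $R=11.05$~km and central baryon density $0.987~{\rm fm^{-3}}$~\cite{Pearson}, so $\gamma_s=1.570$. At this density, $\mu_l=351$~MeV and $\mu_B=1882$~MeV, as shown in \Cref{app:NS}. Denoting central values by a subscript $0$, we find
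\begin{equation}
\gamma_0=3.177,\qquad W_{e,0}=2.176~{\rm GeV},\qquad W_{\mu,0}=2.127~{\rm GeV}.
\label{eq:central}
\end{equation}
The $e$-$\tau$ channel is thus open for $m_\chi\gtrsim4.0$~GeV, and the $\mu$-$\tau$ channel for $m_\chi\gtrsim4.5$~GeV. The excess over $m_\tau$ is $350$--$400$~MeV. For comparison, a $1\%$ change in $M/R$ shifts $W_{\ell,0}$ by $17$~MeV.

We now bound the capture rate for this star and $m_\chi\le20$~GeV. Define
\begin{equation}
X_0=W_{\ell,0}-\epsilon_{\rm th},\qquad
r_1=\sqrt{\frac{X_0}{0.0176\,W_{\ell,0}}}\ {\rm km},\qquad b_1=r_1\sinh y_1,
\label{eq:r1}
\end{equation}
with $\cosh y_1=\gamma_0\exp[-0.0091\,(r_1/{\rm km})^2]$. Scattering is allowed throughout $r<r_1$. In \Cref{app:optical} we show that every trajectory with angular momentum per unit mass $b<b_1$ enters this region. Its optical depth is at least $D_0(1-b^2/b_1^2)^3$, where
\begin{equation}
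D_0=\frac{g_\chi^2g^2\,\xi_\ell\,H_0\,\sqrt{2m_\tau}\;X_0^{5/2}\,r_1}{384\pi^2\,s_0\sinh^2y_0}.
\label{eq:D0}
\end{equation}
Here $s_0=m_\chi^2+m_\ell^2+2m_\chi W_{\ell,0}$, $H_0=H\big(m_\chi(m_\tau^2-m_\ell^2)/\sqrt{s_0}\big)$, $\xi_e=0.161$ and $\xi_\mu=0.156$. The capture rate seen from infinity then satisfies
\begin{equation}
C\ge\frac{\rho_\chi}{m_\chi v_{\rm NS}}\,{\rm Erf}\!\left(\sqrt{\frac32}\frac{v_{\rm NS}}{v_d}\right)\pi b_1^2\,\mathcal P,
\qquad \mathcal P=1-\int_0^1e^{-D_0z^3}dz\ge1-\frac{0.893}{D_0^{1/3}}.
\label{eq:C}
\end{equation}
We take the halo parameters $\rho_\chi=0.4~{\rm GeV/cm^3}$, $v_{\rm NS}=230$~km/s and $v_d=270$~km/s~\cite{BellI,DHT}.

\section{NS heating}

We first consider the $\tau$ couplings. Near threshold, the $\tau$ moves together with the outgoing DM particle, so it takes a fraction of about $m_\tau/(m_\chi+m_\tau)$ of the total energy, rest mass included. Let $h\,m_\chi$ be the mean energy deposited per captured particle, as measured at infinity. In \Cref{app:kin} we show that the first collision alone gives
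\begin{equation}
h\ge\frac{1.64~{\rm GeV}}{m_\chi+m_\tau}.
\label{eq:h}
\end{equation}
A cold star cannot return energy to the DM, so later collisions and annihilations only increase $h$. Balancing $h\,m_\chi C$ against the redshifted luminosity $4\pi\sigma_{\rm SB}(\gamma_sR)^2T_\infty^4$ gives
\begin{equation}
T_\infty\ge2370~{\rm K}\times(h\,\mathcal P)^{1/4}\left(\frac{b_1}{10~{\rm km}}\right)^{1/2}.
\label{eq:T}
\end{equation}

If all captured DM annihilates inside the star, then $h=1$. We have not established this for the $\tau$ couplings. Blocking stops the energy loss while the orbits still extend beyond the surface, as happens for inelastic DM~\cite{Acevedo}, and DM self-scattering can eject particles from such orbits. We therefore quote both cases. The one based on \cref{eq:h} does not depend on the later fate of the DM.

For the $e$-$\mu$ coupling, both Fermi seas are occupied and the obstacle is the gap between the two Fermi momenta,
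\begin{equation}
q_*=\mu_l-\sqrt{\mu_l^2-m_\mu^2}.
\end{equation}
The same gap forbids direct weak $e\leftrightarrow\mu$ conversion~\cite{Alford}. In \Cref{app:block} we show that DM with momentum $k$ can scatter if and only if $2k>q_*$. Particles above this threshold keep losing energy, and those below it are left alone at any energy. A non-relativistic cloud that has finished cooling therefore has the kinetic temperature
\begin{equation}
T_{\rm DM}\equiv\frac{\langle k^2\rangle}{3m_\chi}\;\le\;\frac{q_*^2}{12m_\chi}=46~{\rm keV}\times\frac{\rm GeV}{m_\chi},
\label{eq:ceiling}
\end{equation}
where we use $\mu_l=250$~MeV, as for the $2\,M_\odot$ star of Ref.~\cite{DHT}. For $m_\mu\ll\mu_l$, the right-hand side reduces to eq.~(4.5) of that work, which was presented as a lower limit. The scale is right, but it bounds the final temperature from above. For example, a radial orbit in the harmonic core that just touches the threshold has half of this mean kinetic energy.

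The direction of the inequality matters for annihilation. \Cref{eq:ceiling} implies $\langle v_{\rm rel}^2\rangle\le q_*^2/2m_\chi^2$ at every point of the cloud. For the benchmark, \cref{eq:2a,eq:3a} then give
\begin{equation}
\frac{\Gamma_{3a}}{\Gamma_{2a}}\ge\frac{2c_3}{c_2}\,\frac{g_\chi^2m_\chi^2}{q_*^2}\ge6.9\left(\frac{m_a}{\rm GeV}\right)^3 .
\label{eq:ratio}
\end{equation}

The $s$-wave channel also removes the need to know the DM distribution. Suppose that $N$ non-relativistic particles occupy a proper volume $V$, with total density $n_\chi$ shared equally between $\chi$ and $\bar\chi$. The Cauchy--Schwarz inequality gives $\int n_\chi^2dV\ge N^2/V$, so that $\dot N\le C-(\sigma v)_{3a}N^2/(2\gamma_0V)$. Starting from $N=0$, we have at all times
\begin{equation}
N\le C\,t_{\rm eq},\qquad t_{\rm eq}=\sqrt{\frac{2\gamma_0V}{C\,(\sigma v)_{3a}}}.
\label{eq:teq}
\end{equation}
At age $t$, at most a fraction $t_{\rm eq}/t$ of the captured DM has escaped annihilation. This is in line with Ref.~\cite{BellTherm}, which found that annihilation heating does not require full thermalization.

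\section{Results}

\Cref{tab:reach} gives the sensitivity to the $\tau$ couplings. We define $g_{\rm NS}$ by $D_0=5.7$, which ensures $\mathcal P\ge1/2$. For $g\ge g_{\rm NS}$, the first collision alone keeps the star above $(0.9$--$1.0)\times10^3$~K, depending on the row, and the bound approaches $(1.1$--$1.2)\times10^3$~K at larger $g$. If the captured DM annihilates in the star, the bound at $g_{\rm NS}$ is $(1.5$--$1.8)\times10^3$~K. This matches the temperatures used for the $e$-$\mu$ projections of Ref.~\cite{DHT}. Finding a colder star of this kind would exclude $g\ge g_{\rm NS}$.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccc|cccccc|cc|cc}
\hline
pair & $m_\chi$ & $m_a$ & $g_\chi^2$ & $X_0$ & $r_1$ & $b_1$ & $H_0$ & $D_0/g^2$ & $10^4g_{\rm NS}$ & $10^4g_{\rm mag}$ & $T_\infty^{\rm kin}$ & $T_\infty^{\rm ann}$\\
\hline
$e$-$\tau$ & 8 & 4 & 0.040 & 0.201 & 2.29 & 6.5 & 0.042 & $3.1\times10^7$ & 4.3 & 12 & 1220 & 1910\\
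$e$-$\tau$ & 10 & 2 & 0.046 & 0.241 & 2.51 & 7.1 & 0.347 & $3.5\times10^8$ & 1.3 & 9 & 1220 & 1990\\
$e$-$\tau$ & 20 & 2 & 0.091 & 0.320 & 2.89 & 8.0 & 0.366 & $5.1\times10^8$ & 1.1 & 9 & 1110 & 2120\\
$\mu$-$\tau$ & 8 & 4 & 0.040 & 0.153 & 2.02 & 5.8 & 0.039 & $1.3\times10^7$ & 6.7 & 26 & 1160 & 1810\\
$\mu$-$\tau$ & 10 & 2 & 0.046 & 0.192 & 2.26 & 6.5 & 0.325 & $1.6\times10^8$ & 1.9 & 21 & 1160 & 1900\\
\hline
\end{tabular}
\caption{Sensitivity of the heaviest BSk25 star to the $\tau$ couplings. Masses and $X_0$ are in GeV, lengths in km and temperatures in K. The last two columns evaluate \cref{eq:T} at $\mathcal P=1$, with $h$ from \cref{eq:h} and with $h=1$, respectively. At $g=g_{\rm NS}$ they should be multiplied by $0.84$. The limit from lepton magnetic moments is $g_{\rm mag}$.}
\label{tab:reach}
\end{table}

With a single off-diagonal coupling and $m_a>m_\tau$, rare $\tau$ decays give no constraint. The ALP does shift the magnetic moment of the lighter lepton. At leading order in $m_\ell/m_\tau$~\cite{Leveille},
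\begin{equation}
\Delta a_\ell=-\frac{g^2m_\ell}{8\pi^2m_\tau}\int_0^1\frac{z^2\,dz}{z+(1-z)m_a^2/m_\tau^2}.
\end{equation}
We take $|\Delta a_e|\lesssim10^{-12}$ and $|\Delta a_\mu|\lesssim10^{-9}$ as the present level of agreement with theory~\cite{Fan,Aliberti}. The resulting limits $g_{\rm mag}$ lie a factor of $3$--$11$ above $g_{\rm NS}$. For a chiral lepton coupling, this contribution to $\Delta a_\ell$ vanishes, while capture changes only through a small shift of $\delta^2$ in \cref{eq:H}. For comparison, the proposed $\mu$TRISTAN collider is expected to reach LFV ALP couplings of $10^{-4}$--$10^{-3}$~\cite{Calibbi}.

These results need a star close to the maximum mass. \Cref{tab:eos} shows that the $\tau$ channels are closed in BSk25 stars with central density below $0.8~{\rm fm^{-3}}$, since such stars also have a smaller $\gamma_s$. This includes the $2\,M_\odot$ star of Ref.~\cite{DHT}, for which their conclusion holds. The results also depend on the EoS. For the heaviest BSk21 star ($2.27\,M_\odot$, $11.04$~km), the fits of Ref.~\cite{Potekhin} give $\mu_l\simeq343$~MeV and $\mu_B\simeq1990$~MeV, so $W_{e,0}\simeq2.29$~GeV. For the heaviest SLy star ($2.05\,M_\odot$, $9.99$~km), the tables of Ref.~\cite{Douchin} at $1.2~{\rm fm^{-3}}$ give $\mu_l=262$~MeV and $\mu_B=2026$~MeV. Then $W_{e,0}\simeq1.78$~GeV, which is only at threshold. \Cref{eq:W,eq:threshold,eq:gamma} settle the question for any other stellar model.

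For the $e$-$\mu$ coupling, \cref{eq:ratio} shows that the three-ALP channel exceeds the $p$-wave one for $m_a>0.53$~GeV. This covers essentially the whole benchmark region above the supernova bounds, which end near $0.5$~GeV~\cite{DHT}. At $m_a=2$~GeV the ratio is at least $55$. To evaluate \cref{eq:teq}, we let the DM fill the entire $2\,M_\odot$ star, with $V\simeq10^{19}~{\rm cm^3}$ and $\gamma_0<2.5$. A temperature $T_\infty=1.7\times10^3$~K corresponds to $m_\chi C\simeq10^{25}$~GeV/s, and \cref{eq:3anum} then gives $t_{\rm eq}\lesssim10^4$~yr, independently of $m_\chi$. The $e$-$\mu$ projections of Ref.~\cite{DHT} therefore hold without their assumption of an isothermal DM cloud.

Finally, \cref{eq:3anum} is also an annihilation rate in the Galactic halo, and it does not depend on $g$. For $g\lesssim2\times10^{-4}\,m_\chi/{\rm GeV}$ it exceeds the rate of $\chi\bar\chi\to e\mu$, eq.~(2.4) of Ref.~\cite{DHT}, on which the indirect limits of that work rest. The benchmark and all entries of \cref{tab:reach} have $(\sigma v)_{3a}/2m_\chi\lesssim1.3\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$. They satisfy the Planck limit, $3.2\times10^{-28}$ in the same units~\cite{Planck}, for any deposition efficiency. Positron and gamma-ray data may be more restrictive, especially for the entries with $m_a=2$~GeV. Deciding this requires a spectral analysis, which we have not done.

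\section{Conclusions}

We have extended the NS heating probe of LFV DM from the $e$-$\mu$ coupling to all three flavor pairs. The $\tau$ channels open when the lepton Fermi energy, boosted to the DM frame, passes the threshold in \cref{eq:threshold}. This happens in the heaviest stars of the BSk25 and BSk21 models. For BSk25, our lower bounds give sensitivity to couplings as small as $10^{-4}$, with no assumption about thermalization or annihilation in the star. For the $e$-$\mu$ coupling, flavor blocking places an upper limit on the final DM temperature, and above the supernova bounds the three-ALP channel overtakes $p$-wave annihilation.

The $\tau$ signal is harder to observe than the $e$-$\mu$ one. It requires an old, nearby star close to the maximum mass, with a lepton-rich core and little internal heating. The main open theoretical question is how much of the captured DM annihilates inside such a star. The answer would place the temperature between the two cases given in \cref{tab:reach}.

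\appendix

\section{Capture rate of dark matter}

\subsection{Neutron stars}
\label{app:NS}

Let $n$ be the baryon density, $I=(n_n-n_p)/n$, $k_F=(3\pi^2n/2)^{1/3}$ and $F_p=[(1+I)^p+(1-I)^p]/2$. The BSk25 energy per nucleon of uniform matter, without the rest mass, is~\cite{Goriely,Pearson}
\begin{equation}
\begin{split}
e_N={}&\frac{3k_F^2}{10m_N}F_{5/3}+\frac{t_0n}{8}\left[3-(2x_0+1)I^2\right]+\frac{t_3n^{13/12}}{48}\left[3-(2x_3+1)I^2\right]\\
&+\frac{3}{40}\,nk_F^2\left(AF_{5/3}+BF_{8/3}\right).
\end{split}
\end{equation}
In units of MeV and fm, $t_0=-4068.39$, $x_0=1.20467$, $t_3=23342.8$ and $x_3=1.44777$. The momentum-dependent terms combine into
\begin{equation}
A=-477.28-800\,n^{1/2}+1350\,n^{1/12},\qquad B=-1651.03+500\,n^{1/2}+1575\,n^{1/12}.
\end{equation}
As a check, at $n=0.1587~{\rm fm^{-3}}$ these give $e_N=-16.03$~MeV for $I=0$ and a symmetry energy of $29.0$~MeV.

Beta equilibrium and charge neutrality fix $I$ and $\mu_l$ through
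\begin{equation}
\mu_l=2\,\partial_Ie_N+m_n-m_p,\qquad \mu_l^3+(\mu_l^2-m_\mu^2)^{3/2}=\frac{3\pi^2}{2}\,n(1-I).
\end{equation}
The baryon chemical potential is $\mu_B=\bar m_N+e_N+n\,\partial_ne_N+(1-I)\mu_l/2$, where $\bar m_N$ is the mean nucleon mass. \Cref{tab:eos} lists the solutions. At the center, the energy density is $\rho_c=1270~{\rm MeV/fm^3}$ and the pressure is $p_c=588~{\rm MeV/fm^3}$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
\hline
$n$ [fm$^{-3}$] & $I$ & $\mu_l$ [MeV] & $\mu_B$ [MeV] & $\Phi$ & $\gamma$ & $W_e$ [GeV]\\
\hline
0.987 & 0.278 & 351.4 & 1882 & 0 & 3.177 & 2.176\\
0.900 & 0.327 & 333.8 & 1753 & 0.071 & 2.958 & 1.917\\
0.800 & 0.397 & 310.6 & 1612 & 0.155 & 2.721 & 1.631\\
\hline
\end{tabular}
\caption{The inner core of the heaviest BSk25 star, with $\Phi=\ln(\gamma_0/\gamma)$.}
\label{tab:eos}
\end{table}

To relate $\Phi$ to the radius, let $m(r)$ be the enclosed mass. Since the density and the pressure decrease outward, the Tolman--Oppenheimer--Volkoff equation gives
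\begin{equation}
\frac{d\Phi}{dr}=\frac{G\,[m(r)+4\pi r^3p]}{r\,[r-2Gm(r)]}\le\frac{\kappa r}{1-\lambda r^2},
\end{equation}
where $\kappa=4\pi G(\rho_c+3p_c)/3=0.01682~{\rm km^{-2}}$ and $\lambda=8\pi G\rho_c/3=0.01408~{\rm km^{-2}}$. Integration yields
\begin{equation}
\gamma(r)\ge\gamma_0(1-\lambda r^2)^{\kappa/2\lambda}.
\label{eq:gbound}
\end{equation}
In particular, $\Phi\le0.0091\,(r/{\rm km})^2$ for $r\le3$~km.

The two lower rows of \cref{tab:eos} give $\ln(\mu_{l,0}/\mu_l)/\Phi=0.72$ and $0.80$. We need only $\Phi\le0.082$, where interpolation of this smooth EoS puts the ratio below $0.80$. Now write $W_\ell=m_\ell\cosh(y+y_F)$, with $y_F$ the Fermi rapidity and $v_F=\tanh y_F$. Then
\begin{equation}
|d\ln W_\ell|\le|dy|+|dy_F|=\coth y\,d\Phi+|d\ln\mu_l|/v_F .
\end{equation}
In this region $\coth y\le1.075$ and $v_F\ge0.94$, so $W_\ell\ge W_{\ell,0}(1-1.93\,\Phi)$. With $r_1$ from \cref{eq:r1}, we obtain
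\begin{equation}
X(r)\equiv W_\ell(r)-\epsilon_{\rm th}\ge X_0\,(1-r^2/r_1^2)\qquad(r\le r_1).
\label{eq:Xbound}
\end{equation}
For $m_\chi\le20$~GeV, we have $r_1<3$~km and $b_1<8.2$~km.

\subsection{Interaction rate}

We work in the DM rest frame. A lepton with energy $\epsilon$ and momentum $p$ has energy $E_1=\epsilon\cosh y+p\sinh y\cos\theta$ in the frame of the star, and its state is occupied if $E_1<\mu_l$. For $\epsilon_{\rm th}<\epsilon<W_\ell$, the occupied range of $\cos\theta$ has length $(\mu_l-E_-)/(p\sinh y)$, where $E_-(\epsilon)=\epsilon\cosh y-p\sinh y$.

Let $x=\epsilon-\epsilon_{\rm th}$ and $s=m_\chi^2+m_\ell^2+2m_\chi\epsilon$. The initial and final center-of-mass (CM) momenta are $m_\chi p/\sqrt s$ and $m_\chi\sqrt{x(x+2m_\tau)/s}$. The cross section is therefore
\begin{equation}
\sigma=\frac{g_\chi^2g^2\,\overline H}{16\pi s}\,\frac{\sqrt{x(x+2m_\tau)}}{p},
\end{equation}
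where $\overline H$ is the uniform average of $H$ over the kinematic range $[Q_-^2,Q_+^2]$. Integrating $\sigma p/\epsilon$ over the occupied states with the measure $2\,d^3p/(2\pi)^3$ gives the rate per unit DM proper time,
\begin{equation}
\Gamma=\frac{g_\chi^2g^2}{32\pi^3\sinh y}\int_{\epsilon_{\rm th}}^{W_\ell}d\epsilon\,\big[\mu_l-E_-(\epsilon)\big]\,\frac{\sqrt{x(x+2m_\tau)}}{s}\;\overline H .
\label{eq:Gamma}
\end{equation}
This is exact at tree level for a free Fermi gas at zero temperature.

We bound each factor from below. First, $E_-(W_\ell)=\mu_l$, and for $\epsilon\ge m_\tau$ and $y\le y_0$,
\begin{equation}
\frac{dE_-}{d\epsilon}=e^{-y}-\Big(\frac\epsilon p-1\Big)\sinh y\ge\xi_\ell ,
\end{equation}
with $\xi_e=0.161$ and $\xi_\mu=0.156$. Hence $\mu_l-E_-\ge\xi_\ell(X-x)$.

Next, with $w=Q^2/(Q^2+m_a^2)$, we have
\begin{equation}
-\frac{dH}{d(1/Q^2)}=\delta^2w^2+2(m_a^2-\delta^2)w^3 .
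\end{equation}
For $m_a>\delta$, this is positive and increases with $Q^2$. Thus $H$ increases with $Q^2$ and is a convex function of $1/Q^2$. By Jensen's inequality, $\overline H$ is at least the value of $H$ at the logarithmic mean $(Q_+^2-Q_-^2)/\ln(Q_+^2/Q_-^2)$. The logarithmic mean is at least the geometric mean, which two-body kinematics fixes as
\begin{equation}
\sqrt{Q_+^2Q_-^2}=m_\chi(m_\tau^2-m_\ell^2)/\sqrt s .
\end{equation}
Since $s\le s_0$, we conclude that $\overline H\ge H_0$.

Finally, $\int_0^X(X-x)\sqrt x\,dx=4X^{5/2}/15$. \Cref{eq:Gamma,eq:Xbound} then give
\begin{equation}
\Gamma(r)\ge\Gamma_0\left(1-\frac{r^2}{r_1^2}\right)^{5/2},\qquad
\Gamma_0=\frac{g_\chi^2g^2\,\xi_\ell H_0\sqrt{2m_\tau}\,X_0^{5/2}}{120\pi^3s_0\sinh y_0}.
\label{eq:Gbound}
\end{equation}

\subsection{Optical depth}
\label{app:optical}

An infalling geodesic with proper time $\hat t$ obeys
\begin{equation}
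g_{rr}\left(dr/d\hat t\,\right)^2=\sinh^2y-b^2/r^2 .
\label{eq:geo}
\end{equation}
All trajectories with $b<b_1$ reach $r_1$ if $r\sinh y\ge b_1$ for every $r\ge r_1$. We check this in three regions.
\begin{enumerate}
\item Outside the star, $r\sinh y=r\sqrt{2GM/(r-2GM)}\ge4GM=13.1$~km.
\item For $6.8~{\rm km}\le r\le R$, we have $\sinh y\ge\sqrt{\gamma_s^2-1}=1.21$, so $r\sinh y\ge8.2$~km.
\item For $r_1\le r\le6.8$~km, \cref{eq:gbound} gives $r^2\sinh^2y\ge r^2[\gamma_0^2(1-\lambda r^2)^{\kappa/\lambda}-1]$. The logarithm of the right-hand side is concave in $r^2$, so its minimum is at an endpoint. The endpoint values are at least $b_1^2$ and $(9.2~{\rm km})^2$.
\end{enumerate}
The pericenter $r_p$ of such a trajectory therefore satisfies $r_p=b/\sinh y(r_p)\le r_1b/b_1$.

Since $y$ decreases outward, the right-hand side of \cref{eq:geo} is at most $(1-r_p^2/r^2)\sinh^2y_0$. Using $g_{rr}\ge1$, we get $d\hat t\ge|dL|/\sinh y_0$, where $L=\sqrt{r^2-r_p^2}$. With $\int_{-1}^1(1-u^2)^{5/2}du=5\pi/16$, \cref{eq:Gbound} gives
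\begin{equation}
\int\Gamma\,d\hat t\;\ge\;\frac{5\pi}{16}\,\frac{\Gamma_0r_1}{\sinh y_0}\left(1-\frac{r_p^2}{r_1^2}\right)^3\ge D_0\left(1-\frac{b^2}{b_1^2}\right)^3,
\end{equation}
with $D_0$ as in \cref{eq:D0}.

A particle with speed $v_\infty$ far from the star has impact parameter $b/v_\infty$. The incoming rate is thus $(\rho_\chi/m_\chi)\langle1/v_\infty\rangle\,\pi\,db^2$, where $\langle1/v_\infty\rangle={\rm Erf}(\sqrt{3/2}\,v_{\rm NS}/v_d)/v_{\rm NS}$ for a Maxwellian halo. Each collision removes a local energy of at least $m_\tau-\mu_l$, far more than is needed for capture. Weighting by the scattering probability and setting $z=1-b^2/b_1^2$ gives \cref{eq:C}. The last inequality there follows from $\int_0^\infty e^{-z^3}dz<0.893$.

\section{Kinetic energy deposition}
\label{app:kin}

Consider $\chi(k_1)\,\ell(p_1)\to\chi(k_2)\,\tau(p_2)$ with $P=k_1+p_1$. By symmetry around the collision axis, the mean $\tau$ four-momentum at fixed initial state is
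\begin{equation}
\langle p_2\rangle=\alpha P+\beta K,\qquad \alpha=\frac{s+m_\tau^2-m_\chi^2}{2s},\qquad K=k_1-\frac{k_1\cdot P}{s}\,P .
\end{equation}
In the CM frame, $K$ is purely spatial and points along the incoming DM. The momentum transfer $Q^2$ grows as the $\tau$ turns toward this direction, and $H$ grows with $Q^2$. Hence $\beta\ge0$. In the frame of the star,
\begin{equation}
sK^0=\gamma m_\chi(m_\chi\epsilon+m_\ell^2)-E_1m_\chi(m_\chi+\epsilon)>0,
\end{equation}
because $m_\chi,\epsilon>m_\tau>2E_1$. For $m_\chi>m_\tau$, the coefficient $\alpha$ increases with $s$, so it is at least its threshold value $m_\tau/(m_\chi+m_\tau)$. The mean energy given to the star is therefore
\begin{equation}
\langle q_0\rangle=\langle p_2^0\rangle-E_1\ge\frac{m_\chi\,(\gamma m_\tau-\mu_l)}{m_\chi+m_\tau}.
\end{equation}
At infinity this energy is reduced by a factor $\gamma$. \Cref{tab:eos} shows that $\mu_l/\gamma<0.13$~GeV wherever the channel is open, which gives \cref{eq:h}.

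The energy $q_0$ becomes heat as the star relaxes to its ground state. This includes the share carried by neutrinos from the decay or capture of the $\tau$. With cross sections of order $10^{-44}(E_\nu/{\rm MeV})^2~{\rm cm^2}$ and $n\simeq10^{39}~{\rm cm^{-3}}$, their mean free path is below a meter at $E_\nu\gtrsim100$~MeV. They escape only after degrading to MeV energies, a negligible loss compared with the several GeV deposited.

\section{Thermalization and annihilation of LFV dark matter}

\subsection{Exact blocking threshold}
\label{app:block}

Let $p_F$ and $v_F=p_F/\mu_l$ be the muon Fermi momentum and velocity. Consider DM with momentum $k$ and speed $v\le v_F$. This restriction covers all $k\le q_*/2$ in the case of interest, since then $v\lesssim0.11$ for $m_\chi>m_\mu$, while $v_F=0.91$.

A collision transfers energy $q_0=E_2-E_1>0$ and momentum $q$ to a lepton, with $E_1\le\mu_l\le E_2$. Momentum is a concave function of energy. The final DM momentum is thus at most $k-q_0/v$, and
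\begin{equation}
q\le2k-q_0/v .
\end{equation}
For $\mu\to e$, the initial lepton momentum is at most $p_F$ and the final one is at least $\mu_l$, so $q\ge q_*$. For $e\to\mu$, concavity bounds the final momentum by $p_F+(E_2-\mu_l)/v_F$. Then
\begin{equation}
q\ge E_1-p_F-\frac{E_2-\mu_l}{v_F}\ge q_*-\frac{q_0}{v_F}.
\end{equation}
In both cases, $2k\ge q_*+q_0(1/v-1/v_F)\ge q_*$.

Conversely, let $2k>q_*$. Any $q$ between $q_*$ and $\min(2k,\mu_l+p_F)$ connects the two Fermi surfaces and can be supplied by the DM. For small $q_0>0$, an open region of phase space is then allowed. The amplitude in \cref{eq:H} does not vanish there, so the rate is positive.

Blocked particles stay within $r\lesssim q_*/(2m_\chi\sqrt\kappa)$. For the $2\,M_\odot$ star this is below $200~{\rm m}\times{\rm GeV}/m_\chi$, so $q_*$ can be evaluated at the center.

\subsection{Annihilation into three ALPs}
\label{app:3a}

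At threshold, $\chi$ and $\bar\chi$ both have momentum $p$. Let $k_i$ be the ALP momenta, and define
\begin{equation}
d_i=2p\cdot k_i-m_a^2,\qquad S=d_1+d_2+d_3=4m_\chi^2-3m_a^2 .
\end{equation}
By the Dirac equation, the diagram with emission order $(1,2,3)$ reduces, up to a common phase, to
\begin{equation}
g_\chi^3\,\frac{\bar v\gamma^5(\slashed k_3-\slashed p+m_\chi)\gamma^5(\slashed p-\slashed k_1+m_\chi)\gamma^5u}{d_1d_3}
=g_\chi^3\,\frac{\bar v\gamma^5\slashed k_3\slashed k_1u}{d_1d_3}.
\end{equation}
Adding the reversed order replaces $\slashed k_3\slashed k_1$ by $2k_1\cdot k_3$. For distinct $i,j,l$, momentum conservation gives $z_l\equiv2k_i\cdot k_j=S-2d_l$. The six diagrams therefore sum to $g_\chi^3\,\mathcal F\,\bar v\gamma^5u$, with
\begin{equation}
\mathcal F=\frac{\sum_ld_l(S-2d_l)}{d_1d_2d_3}=\frac1S\left(8+\frac{z_1z_2z_3}{d_1d_2d_3}\right).
\end{equation}
The second form follows by expanding $\prod_l(S-2d_l)$. Each $z_l$ is positive, and $d_l=(z_i+z_j)/2\ge\sqrt{z_iz_j}$. Hence $8\le S\mathcal F\le9$ over the whole phase space.

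The spin average of $|\bar v\gamma^5u|^2$ is $2m_\chi^2$. Including the flux factor $1/4m_\chi^2$ and the symmetry factor $1/3!$, we find
\begin{equation}
(\sigma v)_{3a}=\frac{g_\chi^6}{12}\int d\Pi_3\,\mathcal F^2,
\end{equation}
which gives \cref{eq:3a}. For $m_a=0$, one has $\Pi_3=m_\chi^2/64\pi^3$. The known massless result, $(7\pi^2-60)g_\chi^6/(1536\pi^3m_\chi^2)$~\cite{Kahlhoefer,BellBrem}, corresponds to $\langle S^2\mathcal F^2\rangle=72.7$, which lies inside our range of $64$ to $81$.

For $m_\chi=2m_a$, the area of the Dalitz plot gives
\begin{equation}
\Pi_3=\frac{m_\chi^2\,\mathcal A}{8192\pi^3},\qquad
\mathcal A=\int_4^9du\,\sqrt{(u-4)(9-u)}\,\sqrt{\frac{25}{u}-1}.
\end{equation}
The first square root is symmetric about $u=6.5$ and integrates to $25\pi/8$. The second is convex on this interval, so its weighted mean lies between its midpoint value and the mean of its endpoint values. Thus $16.56\le\mathcal A\le17.8$. With $S=13m_\chi^2/4$, this gives the range of $c_3$ quoted above \cref{eq:3anum}.

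\end{document}
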